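# A short proof of the asymptotics of multiplicities in large tensor products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postnova and Reshetikhin stated an asymptotic formula, with relative error $O(\epsilon)$, for the multiplicities of irreducibles in a large tensor product of representations of a simple Lie algebra. We prove it in three short steps from Weyl's character formula and Taylor's formula. The proof uses no stationary phase theorem, no local limit theorem and no localization at the saddle point. It gives a non-asymptotic estimate, with an error of optimal order up to the boundary of the weight polytope. A supplement extends the formula to the walls of the Weyl chamber and deduces the limit theorems for character measures.

## 1. Introduction

### Notation

Let $\mathfrak g$ be a complex simple Lie algebra with Cartan subalgebra $\mathfrak h$, simple roots $\alpha_1,\dots,\alpha_r$, Weyl group $W$ and Weyl vector $\rho$. We write weights in the basis of simple roots, $\mu=\sum_a\mu_a\alpha_a$, and give $y\in\mathfrak h$ the dual coordinates $y_a=\alpha_a(y)$. Thus $\mu(y)=\mu\cdot y$, the root lattice is $\mathbb Z^r$, and a real $y$ is dominant when all $y_a\ge0$. Put
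$$
\chi_V(y)=\operatorname{tr}_V e^y,\qquad A(y)=\prod_{\alpha>0}(1-e^{-\alpha\cdot y}),\qquad \Delta(y)=e^{\rho\cdot y}A(y).
$$
For the irreducible module $L_\lambda$ with highest weight $\lambda$, Weyl's character formula reads
$$
\Delta(y)\,\chi_{L_\lambda}(y)=\sum_{w\in W}\operatorname{sgn}(w)\,e^{w(\lambda+\rho)\cdot y}. \tag{1}
$$

### The theorem

Fix nontrivial finite-dimensional irreducible modules $V_1,\dots,V_m$ and numbers $\tau_k\ge0$, not all zero. Let $\epsilon\to0$ through values for which the $N_k=\tau_k/\epsilon$ are integers. Let $\nu$ be the highest weight of $\bigotimes_kV_k^{\otimes N_k}$, and let $m_\lambda$ be the multiplicity of $L_\lambda$ in this product. Define
$$
f(y)=\sum_k\tau_k\log\chi_{V_k}(y),\qquad S(\xi)=\min_{y\in\mathbb R^r}\big(f(y)-\xi\cdot y\big),\qquad K=-S''(\xi).
$$
The minimizer $x$, when it exists, is the *Legendre image* of $\xi$. Since $\nabla f(x)=\xi$ and $\nabla S(\xi)=-x$, we have $K=f''(x)^{-1}$.

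**Main Theorem** ([PR, Theorem 1]). *Let $\lambda\in\nu+\mathbb Z^r$, and let $\xi=\epsilon\lambda$ stay in a compact set of regular dominant points that have a Legendre image. Then, uniformly,*
$$
m_\lambda=\epsilon^{r/2}\frac{\sqrt{\det K}}{(2\pi)^{r/2}}\;\Delta(x)\,e^{-\rho\cdot x}\,e^{S(\xi)/\epsilon}\,\big(1+O(\epsilon)\big). \tag{2}
$$

The hypotheses spell out what is implicit in [PR]. Outside $\nu+\mathbb Z^r$ the multiplicity is zero, and the formula needs $x$ to exist. The remark at the end of Section 2 shows that compactness cannot be dropped from (2).

### Earlier work

Biane [Bi] found the asymptotics of multiplicities in $V^{\otimes N}$ for $|\lambda|=O(\sqrt N)$. Tate and Zelditch [TZ] proved (2) for one module $V$ with regular highest weight, along rays $\lambda=N\mu$ with $\mu$ an interior weight of $V$. They obtain the asymptotics of weight multiplicities by contour deformation and stationary phase with a complex phase, and then take an alternating sum over $W$. Postnova and Reshetikhin [PR] derive the general case heuristically and refer to the method of [TZ] for a proof.

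The other standard route replaces stationary phase by a lattice local limit theorem with second-order error (see [BR, §22]), made uniform under exponential tilting. That theorem contains the whole analytic difficulty. Trojan [T1] gives a direct proof of such a theorem. He cuts the torus into neighbourhoods of the critical points and a remainder, estimates the remainder separately, and expands a complex logarithm near the critical points. His relative error after $n$ steps is $O(n^{-1}\delta^{-2\eta})$ for some $\eta\ge1$, where $n\delta$ is the distance to the boundary of the polytope.

Nongeneric highest weights are treated in [PR2], and character measures with nongeneric parameter in [PRS]. I know these two papers only from their abstracts, and claim no priority for the nongeneric limiting formulas. For the limit of the Plancherel measure see [Ke, Bi] and the short proof by Feigin [F].

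### What is new

It is easier to prove a statement with no $\epsilon$ and no compact set. Consider any product $U_1\otimes\dots\otimes U_n$ of $n\ge1$ nontrivial irreducible modules of dimension at most $d$. Let $\nu_j$ and $\chi_j$ be their highest weights and characters, and let $m_\lambda$ again denote the multiplicities. Put
$$
\nu=\sum_j\nu_j,\qquad F=\sum_j\log\chi_j,\qquad h(\lambda)=\min_a\,(\nu-\lambda)_a .
$$
The *depth* $h(\lambda)$ measures how far a dominant $\lambda$ lies inside the weight polytope. In Theorems A and B and their proofs, all constants ($C$, $c>0$ and those implied by $O$) **depend only on $\mathfrak g$ and $d$**.

**Theorem A.** *Let $\lambda\in\nu+\mathbb Z^r$ be dominant with $h=h(\lambda)>0$. Then $\nabla F(x)=\lambda$ has a unique real solution $x$, and with $H=F''(x)$,*
$$
m_\lambda=\frac{e^{F(x)-\lambda\cdot x}}{\sqrt{\det(2\pi H)}}\,\Big(A(x)+O(1/h)\Big). \tag{3}
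$$

Like the earlier proofs, ours starts from the exact Fourier integral for $m_\lambda$. Two observations replace the saddle-point analysis that usually follows.

1. Climbing from a weight to the highest weight gives a Gaussian bound for each factor, in terms of its own variance, on the *whole* torus. So the torus need not be cut into pieces, and no compactness argument is needed.
2. We join each factor to its Gaussian by a straight segment, counting the Weyl denominator as one more factor. Taylor's formula in the segment parameter then gives the full error term. No complex logarithm is taken, and no asymptotic formula for weight multiplicities is needed.

The second device is a Fourier form of the replacement idea of Lindeberg [L] and Bergström [Be]. The exponential tilting in the integral is Cramér's classical method.

Section 2 is the complete proof of Theorem A and of the Main Theorem. Sections 3 and 4 are supplements. They give a relative error that is also uniform at the walls (Theorem B), and deduce Theorems 2–4 of [PR] (Corollary C). To my knowledge the uniform bounds in Theorems A and B are new.

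## 2. Proof of Theorem A and the Main Theorem

### Preliminaries: the point $x$

List the weights $\mu$ of $U_j$ with multiplicity. From any of them one can climb to $\nu_j$ through weights of $U_j$, adding one simple root at a time, because only highest weight vectors are killed by all simple root vectors. Such a *chain* has fewer than $d$ steps, and exactly $(\nu_j-\mu)_a$ of them add $\alpha_a$. In particular, differences of weights are bounded.

For real $x$, give $\mu$ the probability $p_\mu=e^{\mu\cdot x}/\chi_j(x)$, and write $\mathbb E_j$ for the expectation. The gradient and Hessian of $\log\chi_j$ at $x$ are the mean $\bar\mu_j$ and the covariance matrix of $\mu$. The differences of weights span a nonzero $W$-invariant subspace, hence all of $\mathbb R^r$. Therefore $0<F''\le Cn$. Also $h(\nabla F(x))>0$, since each $(\nu_j-\mu)_a$ is nonnegative and nonconstant.

Conversely, let $\lambda\in\mathbb R^r$ be dominant with $h(\lambda)>0$. If $y^+$ is the dominant $W$-conjugate of $y$, then
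$$
F(y)-\lambda\cdot y\ \ge\ (\nu-\lambda)\cdot y^+\to\infty\qquad(|y|\to\infty).
$$
So $\nabla F(x)=\lambda$ has a solution, which is unique by strict convexity.

For a root $\alpha$, the function $s\mapsto F(x+s\alpha^\vee)$ is symmetric about $s=-\alpha\cdot x/2$, so its derivative vanishes there. The mean value theorem gives
$$
\nabla F(x)\cdot\alpha^\vee=\sigma\,(\alpha\cdot x)\quad\text{for some }\sigma\in(0,Cn]. \tag{4}
$$
In particular, the point $x$ of Theorem A is dominant.

### Step 1. An exact integral

Let $T=[-\pi,\pi]^r$. For $1\le j\le n$ put $Y=(\mu-\bar\mu_j)\cdot\theta$ and
$$
\phi_j(\theta)=\mathbb E_j\,e^{iY}=\frac{\chi_j(x+i\theta)}{\chi_j(x)}\,e^{-i\bar\mu_j\cdot\theta},\qquad q_j(\theta)=\mathbb E_j\,Y^2,\qquad g_j=e^{-q_j/2}.
$$
Then $\sum_j\bar\mu_j=\lambda$ and $Q:=q_1+\dots+q_n=\theta\cdot H\theta$. The Weyl denominator is factor number $0$:
$$
\phi_0(\theta)=A(x+i\theta),\qquad g_0=A(x),\qquad q_0=1 .
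$$

For dominant weights $\lambda,\lambda'$, the equality $w(\lambda'+\rho)=\lambda+\rho$ forces $w=1$ and $\lambda'=\lambda$. So by (1), $m_\lambda$ is the coefficient of $e^{\lambda\cdot y}$ in $A(y)\prod_j\chi_j(y)$. All exponents in this product lie in $\lambda+\mathbb Z^r$. Putting $y=x+i\theta$ and integrating term by term gives
$$
(2\pi)^r\,e^{\lambda\cdot x-F(x)}\,m_\lambda=\int_T\phi_0\phi_1\cdots\phi_n\,d\theta. \tag{5}
$$

### Step 2. One factor

**Lemma.** *Let $x$ be dominant, $1\le j\le n$, and $b_j(\theta)=\sum_a(\nu_j-\bar\mu_j)_a\theta_a^2$. Then on all of $T$,*
$$
q_j/d\ \le\ b_j\ \le\ 2\pi^2d^2\,(1-|\phi_j|)\ \le\ \pi^2d^2\,q_j. \tag{6}
$$

*Proof.* A variance is at most the second moment about any point. So Cauchy–Schwarz along chains gives $q_j\le\mathbb E_j((\nu_j-\mu)\cdot\theta)^2\le d\,b_j$. The last inequality follows from $1-|\phi_j|\le\mathbb E_j(1-\cos Y)\le q_j/2$.

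For the middle inequality, write $\phi_j=|\phi_j|\,\omega$ with $|\omega|=1$. Then
$$
\mathbb E_j|e^{iY}-\omega|^2=2(1-|\phi_j|)=:\delta^2 .
$$
Fix a weight $\mu$ and a chain from $\mu$ to $\nu_j$. As $x$ is dominant, every weight on the chain has probability at least $p_\mu$. Hence $|e^{iY}-\omega|\le\delta/\sqrt{p_\mu}$ all along the chain. A step that adds $\alpha_a$ multiplies $e^{iY}$ by $e^{i\theta_a}$, so for every such step
$$
|\theta_a|\le\tfrac\pi2\,|e^{i\theta_a}-1|\le\pi\delta/\sqrt{p_\mu}.
$$
Squaring and summing over the steps gives $p_\mu\sum_a(\nu_j-\mu)_a\theta_a^2\le\pi^2d\,\delta^2$. Now sum over the at most $d$ weights $\mu$. ∎

By (6) we have $|\phi_j|\le1-cq_j$ and $Q\ge c\sum_jb_j=c\sum_a(\nu-\lambda)_a\theta_a^2$. The second bound extends to $\mathbb R^r$ by homogeneity. Hence, for some $c\in(0,\frac12]$,
$$
|\phi_j|,\,|g_j|\le e^{-cq_j}\ \text{ on }T\quad(j\ge1),\qquad\quad Q\ge c\,h\,|\theta|^2\ \text{ on }\mathbb R^r. \tag{7}
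$$

Put $e_j=\phi_j-g_j$. Taylor's formula gives, on $T$ and for $0\le j\le n$,
$$
e_j=O(|\theta|\,q_j),\qquad e_j=(\text{an odd function of }\theta)+O(|\theta|^2q_j). \tag{8}
$$
Indeed, for $j\ge1$ we have $\mathbb E_jY=0$ and $|Y|\le C|\theta|$, so $e_j=-\frac i6\,\mathbb E_jY^3+O(|\theta|^2q_j)$. For $j=0$, the function $\phi_0$ and its first two derivatives are bounded, because all $e^{-\alpha\cdot x}\le1$.

### Step 3. Interpolation

For $0\le s\le1$ let
$$
I(s)=\int_T\ \prod_{j=0}^n\,(g_j+s\,e_j)\,d\theta,\qquad J=\int_{\mathbb R^r}|\theta|^2(1+Q)^2e^{-cQ}\,d\theta .
$$
Each factor is a convex combination of $g_j$ and $\phi_j$, and each $q_j$ is bounded on $T$. So by (7), the product with one or two factors omitted is $O(e^{-cQ})$.

Differentiate under the integral and use (8), noting that $\sum_{j=0}^nq_j=1+Q$. In $I'(0)$ the odd part of each $e_j$ integrates to zero, because $g_0,\dots,g_n$ are even. Hence
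$$
|I'(0)|\le C\int_T|\theta|^2(1+Q)\,e^{-cQ}d\theta\le CJ,\qquad
|I''(s)|\le C\int_T\Big(\sum_{j=0}^n|e_j|\Big)^2e^{-cQ}d\theta\le CJ .
$$
Thus $I(1)=I(0)+O(J)$. Extending the Gaussian integral $I(0)$ to $\mathbb R^r$ also costs $O(J)$, since $|\theta|\ge1$ outside $T$. Finally, $|\theta|^2\le CQ/h$ by (7), so the substitution $\theta=H^{-1/2}v$ gives $J\le C/(h\sqrt{\det H})$. Therefore
$$
I(1)=A(x)\int_{\mathbb R^r}e^{-Q/2}d\theta+O(J)=\frac{(2\pi)^{r/2}}{\sqrt{\det H}}\,\big(A(x)+O(1/h)\big).
$$
Together with (5), this proves Theorem A. ∎

### Proof of the Main Theorem

Take $N_k$ copies of each $V_k$. Then $F=f/\epsilon$, so $x$ is the Legendre image of $\xi$, and
$$
F(x)-\lambda\cdot x=S(\xi)/\epsilon,\qquad H^{-1}=\epsilon K,\qquad A(x)=\Delta(x)e^{-\rho\cdot x}.
$$
The quantities $\epsilon\nu$ and $\epsilon n$ are fixed. On the given compact set, the positive numbers $\epsilon h=\min_a(\epsilon\nu-\xi)_a$ and $\xi\cdot\alpha^\vee$ (for $\alpha>0$) are bounded away from zero. The first bound gives $1/h=O(\epsilon)$. By (4) we have $\alpha\cdot x\ge\xi\cdot\alpha^\vee/(C\epsilon n)$, so the second keeps $A(x)$ away from zero. Hence (3) becomes (2). ∎

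**Remark.** The order $1/h$ in (3) is optimal. Take $\mathfrak g=\mathfrak{sl}_2$, $U_j=\mathbb C^2$ and $\lambda=\nu-h\alpha_1$, so that $m_\lambda=\binom nh-\binom n{h-1}$. For fixed $h$ and $n\to\infty$ we have $A(x)\to1$, and the ratio of $m_\lambda$ to the main term tends to
$$
\frac{\sqrt{2\pi h}\,(h/e)^h}{h!}=1-\frac1{12h}+O(h^{-2}).
$$

## 3. Supplement: the walls

Near a wall $A(x)$ is small, and the error in (3) may exceed the main term. Tate and Zelditch point out this cancellation problem in the central region. For random walks on buildings, Trojan [T2] resolves a similar problem using the symmetry on the wall, power series and root combinatorics. In our setting, the maximum principle suffices once $\lambda$ is shifted by $\rho$.

**Theorem B.** *Let $\lambda\in\nu+\mathbb Z^r$ be dominant with $h=h(\lambda+\rho)>0$. Let $\nabla F(x)=\lambda+\rho$ and $H=F''(x)$. Then*
$$
m_\lambda=\frac{\Delta(x)\,e^{F(x)-(\lambda+\rho)\cdot x}}{\sqrt{\det(2\pi H)}}\,\big(1+O(1/h)\big).
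$$

Write $\|\cdot\|$ for the maximum norm on $\mathbb C^r$. For a dominant real $t$, let $W_t$ be its stabilizer in $W$, and put
$$
\Pi_t(u)=\prod_{\alpha>0,\ \alpha\cdot t=0}\alpha\cdot u .
$$
A holomorphic function that is alternating under $W_t$ vanishes on the hyperplanes of these roots, so it is divisible by $\Pi_t$. Division is controlled as follows. For $G$ holomorphic near the polydisc $\|u\|\le3\eta$,
$$
\sup_{\|u\|\le\eta}|G|\ \le\ \eta^{-\deg\Pi_t}\sup_{\|u\|\le3\eta}|\Pi_t\,G| . \tag{9}
$$
To see this, apply the maximum principle to $\zeta\mapsto G(u+\zeta\mathbf 1)$ on $|\zeta|\le2\eta$, where $\mathbf 1=(1,\dots,1)$. On the boundary circle, every positive root satisfies $|\alpha\cdot(u+\zeta\mathbf 1)|\ge\eta$.

*Proof of Theorem B.*

**(a) Steps 2 and 3 hold at nearby complex points.** Let $t$ be real and dominant. A superscript $z$ will mean that $x$ is replaced by $z\in\mathbb C^r$ in the definitions of Section 2.

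On a polydisc of fixed radius about $t$ we have $|p^z_\mu/p^t_\mu-1|\le\frac12$. Since $Y^z=Y^t-\mathbb E^z_jY^t$, it follows that
$$
|Y^z|\le C|\theta|,\qquad \sum_\mu|p_\mu^z|\,|Y^z|^2\le Cq_j^t .
$$
We still have $\mathbb E_j^z1=1$ and $\mathbb E_j^zY^z=0$. So for $j\ge1$, Taylor's formula gives (8) for $e_j^z$ with $q_j^t$ on the right. It also gives $|q_j^z|+|\phi_j^z-1|\le Cq_j^t$ on $T$. By the Schwarz lemma,
$$
|q_j^z-q_j^t|+|\phi_j^z-\phi_j^t|\le C\,\|z-t\|\,q_j^t .
$$
In view of (6), there is therefore a constant $\eta_0>0$ such that for $\|z-t\|<\eta_0$ we have $|\phi^z_j|\le1-cq_j^t$ on $T$, and $\operatorname{Re}q_j^z\ge q_j^t/2$ on $\mathbb R^r$.

Now repeat Step 3 with $q_j^t$ in all the bounds, taking $\phi_0(\theta)=e^{-\rho\cdot t}\Delta(z+i\theta)$ and $g_0=\phi_0(0)$. This $\phi_0$ and its first two derivatives are again bounded. We find that
$$
R(z)=\int_T\Delta(z+i\theta)\prod_{j=1}^n\phi_j^z\,d\theta-\Delta(z)\int_{\mathbb R^r}e^{-Q^z/2}\,d\theta
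$$
is holomorphic for $\|z-t\|<\eta_0$ and satisfies there
$$
|R(z)|\le CM,\qquad M=\frac{e^{\rho\cdot t}}{h(\nabla F(t))\sqrt{\det F''(t)}}. \tag{10}
$$

**(b) The error is alternating.** Fix $\eta>0$ such that $\|wu\|<\eta_0$ whenever $w\in W$ and $\|u\|\le3\eta$. The point $x$ is dominant by (4). Obtain $t$ from $x$ by replacing each coordinate smaller than $\eta$ by $0$, so that $\|x-t\|\le\eta$.

Let $w\in W_t$. Then $\nabla F(wx)=w(\lambda+\rho)$ and $\det F''(wx)=\det H$. By (1), the coefficient of $e^{w(\lambda+\rho)\cdot y}$ in $\Delta\prod_j\chi_j$ is $\operatorname{sgn}(w)\,m_\lambda$. So, as in Step 1,
$$
R(wx)=\operatorname{sgn}(w)\,(2\pi)^r\Big(e^{(\lambda+\rho)\cdot x-F(x)}\,m_\lambda-\frac{\Delta(x)}{\sqrt{\det(2\pi H)}}\Big). \tag{11}
$$
The alternating function $u\mapsto|W_t|^{-1}\sum_{w\in W_t}\operatorname{sgn}(w)R(t+wu)$ therefore takes the value $R(x)$ at $u=x-t$. Divide it by $\Pi_t$ and apply (9) and (10). Since $\Pi_t(x-t)=\Pi_t(x)$, we get
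$$
|R(x)|\le CM\,\Pi_t(x).
$$

**(c) Comparing $t$ with $x$.** From $p_\mu^x\le\frac32p_\mu^t$ we get $h\le\frac32h(\nabla F(t))$. From $q_j^x\le Cq_j^t$ we get $\det H\le C\det F''(t)$. A positive root satisfies $0\le\alpha\cdot x\le C$ if $\alpha\cdot t=0$, and $\alpha\cdot x\ge\eta$ otherwise. Hence
$$
\Delta(x)=e^{\rho\cdot x}A(x)\ge c\,e^{\rho\cdot t}\,\Pi_t(x).
$$
Altogether $|R(x)|\le C\Delta(x)/(h\sqrt{\det H})$. By (11) with $w=1$, this is the theorem. ∎

## 4. Supplement: character measures

Return to the setting $F=f/\epsilon$ of the Main Theorem. For real $y$, the *character measure* is the probability measure
$$
P_y(\lambda)=m_\lambda\,\chi_{L_\lambda}(y)\,e^{-F(y)} .
$$
Fix a dominant real $t$, and put $D=f''(t)$ and $\gamma(v)=\sqrt{\det(D/2\pi)}\;e^{-v\cdot Dv/2}$. Let $\mathcal C\subset\mathbb R^r$ be the open cone on which all factors of $\Pi_t$ are positive. It is a chamber of the reflection group $W_t$. Define $v=v(\lambda)$ by
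$$
\lambda=\epsilon^{-1}\nabla f(t)+\epsilon^{-1/2}Dv .
$$

**Corollary C.** *For every $u\in\mathbb R^r$, the law of $v$ under $P_{t+\sqrt\epsilon\,u}$ converges weakly to the probability measure on $\mathcal C$ with density*
$$
\psi_u(v)=\frac{\Pi_t(v)}{\Pi_t(u)}\sum_{w\in W_t}\operatorname{sgn}(w)\,\gamma(v-wu).
$$

The sum is alternating in $u$, so the quotient extends to an entire function of $u$.

*Proof.* Let $\lambda\in\nu+\mathbb Z^r$ with $v$ in a compact subset of $\mathcal C$. Let $u$ range over a bounded subset of $\mathbb C^r$, and put $y=t+\sqrt\epsilon\,u$.

By the inverse function theorem, the solution of $\nabla F(x)=\lambda+\rho$ is $x=t+\sqrt\epsilon\,v+O(\epsilon)$. For small $\epsilon$ it is strictly dominant. By (4) so is $\lambda+\rho$, and thus $\lambda$ is dominant. Also $\epsilon\,h(\lambda+\rho)$ has a positive limit. Theorem B and (1) give
$$
\frac{\Delta(y)}{\Delta(x)}\,P_y(\lambda)=\frac{1+O(\epsilon)}{\sqrt{\det(2\pi F''(x))}}\sum_{w\in W}\operatorname{sgn}(w)\,e^{-B_w/\epsilon},
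$$
where $B_w=f(wy)-f(x)-\nabla f(x)\cdot(wy-x)$.

If $w\notin W_t$, then $B_w$ has a positive limit by strict convexity. If $w\in W_t$, then $B_w/\epsilon=\frac12(v-wu)\cdot D(v-wu)+o(1)$. Moreover $\Delta(y)/\Delta(x)=(1+o(1))\,\Pi_t(u)/\Pi_t(v)$. So, uniformly in $u$ and $v$,
$$
\Pi_t(u)\,\Big(\epsilon^{-r/2}\det D\cdot P_y(\lambda)-\psi_u(v)\Big)\to0 .
$$
By (9) we may drop the factor $\Pi_t(u)$.

Now take $u$ real. The points $v(\lambda)$ form a translate of the lattice $\sqrt\epsilon\,D^{-1}\mathbb Z^r$, of covolume $\epsilon^{r/2}/\det D$. Riemann sums give convergence against continuous functions with compact support in $\mathcal C$. In particular $\psi_u\ge0$, and weak convergence follows once we show that $\int_{\mathcal C}\psi_u=1$.

Since $\gamma$ is $W_t$-invariant and $\Pi_t$ is alternating,
$$
\Pi_t(u)\int_{\mathcal C}\psi_u(v)\,dv=\int_{\mathbb R^r}\Pi_t(v)\gamma(v-u)\,dv=\int_{\mathbb R^r}\Pi_t(u+v)\gamma(v)\,dv .
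$$
The right side is an alternating polynomial in $u$ with top-degree part $\Pi_t(u)$. It is divisible by $\Pi_t(u)$, so it equals $\Pi_t(u)$. This gives mass $1$ when $\Pi_t(u)\ne0$. The remaining $u$ follow by dominated convergence, because (9) gives $|\psi_u(v)|\le C'e^{C'|v|}\gamma(v)$ uniformly for bounded $u$. ∎

The three limit theorems of [PR] are special cases.

**Regular $t$ and $u=0$.** Here $W_t$ is trivial, so $\sqrt\epsilon\,(\lambda-\nabla f(t)/\epsilon)=Dv$ converges to a centred Gaussian with covariance $D=K^{-1}$. This is [PR, Theorem 2].

**The case $t=0$.** Identify $\mathfrak h$ with $\mathfrak h^*$ by the Killing form. Invariant forms on $\mathfrak g$ are proportional, and taking the trace of the Casimir element $c_2$ gives
$$
v\cdot Dv=\sum_k\tau_k\frac{\operatorname{tr}_{V_k}(v^2)}{\dim V_k}=\kappa\,(v,v),\qquad \kappa=\frac{\sum_k\tau_k\,c_2(V_k)}{\dim\mathfrak g}.
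$$
Put $b=\sqrt\kappa\,v=\sqrt{\epsilon/\kappa}\;\lambda$. (This is the scaling used in the derivations of [PR]. Their theorem statements have $1/\kappa$ in place of $\kappa$ in this relation.) Under $P_{\sqrt{\epsilon/\kappa}\,u}$, the limiting density of $b$ on the dominant chamber, with respect to the volume of the Killing form, is
$$
(2\pi)^{-r/2}\prod_{\alpha>0}\frac{(b,\alpha)}{(u,\alpha)}\ \sum_{w\in W}\operatorname{sgn}(w)\,e^{(b,wu)}\,e^{-(b,b)/2-(u,u)/2}.
$$
This is [PR, Theorem 4]. To evaluate it at $u=0$, put $u=s\rho$. By (1) the alternating sum is $\Delta(sb)$, and letting $s\to0$ gives
$$
(2\pi)^{-r/2}\prod_{\alpha>0}\frac{(b,\alpha)^2}{(\rho,\alpha)}\ e^{-(b,b)/2}.
$$
This is the Plancherel limit, [PR, Theorem 3].

## References

[Be] H. Bergström, On asymptotic expansions of probability functions, *Skand. Aktuarietidskr.* 34 (1951), 1–34.

[Bi] Ph. Biane, Estimation asymptotique des multiplicités dans les puissances tensorielles d'un $\mathfrak g$-module, *C. R. Acad. Sci. Paris Sér. I* 316 (1993), 849–852.

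[BR] R. N. Bhattacharya and R. Ranga Rao, *Normal Approximation and Asymptotic Expansions*, Wiley, 1976.

[F] E. Feigin, Large tensor products and Littlewood–Richardson coefficients, *J. Lie Theory* 29 (2019), 927–940.

[Ke] S. Kerov, On asymptotic distribution of symmetry types of high rank tensors, *Zap. Nauchn. Sem. LOMI* 155 (1986), 181–186.

[L] J. W. Lindeberg, Eine neue Herleitung des Exponentialgesetzes in der Wahrscheinlichkeitsrechnung, *Math. Z.* 15 (1922), 211–225.

[PR] O. Postnova and N. Reshetikhin, On multiplicities of irreducibles in large tensor product of representations of simple Lie algebras, arXiv:1812.11236.

[PR2] O. Postnova and N. Reshetikhin, On the asymptotics of multiplicities for large tensor product of representations of simple Lie algebras, *Zap. Nauchn. Sem. POMI* 509 (2021), 185–200.

[PRS] O. Postnova, N. Reshetikhin and V. Serganova, Character measures in large tensor products of representations of simple Lie algebras, *Zap. Nauchn. Sem. POMI* 548 (2025), 230–242.

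[T1] B. Trojan, Long time behaviour of random walks on the integer lattice, arXiv:1512.09035.

[T2] B. Trojan, Asymptotic behavior of heat kernels and Green functions on affine buildings, arXiv:1310.2288.

[TZ] T. Tate and S. Zelditch, Lattice path combinatorics and asymptotics of multiplicities of weights in tensor powers, *J. Funct. Anal.* 217 (2004), 402–447.
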